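\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\M{\overline{M}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\D{\Delta}
\def\cP{\mathcal{P}}

\title{Fulton's conjecture is stably true}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fulton's conjecture asks whether every $F$-nef divisor on $\M_{0,n}$ is equivalent to an effective sum of boundary divisors. It holds for $n\le 8$ and fails for $n\ge 12$. We prove that it holds for divisors invariant under $S_{N_1}\times\dots\times S_{N_k}$, for any number $k$ of orbits, once the $N_i$ are large and of comparable size. We also show that such a divisor is either big or pulled back by a product of forgetful maps. The main tool is a minimum principle for $F$-nef divisors that is valid for all $n$.
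\end{abstract}
\maketitle

\section{Introduction}

The study of the ample cone of $\M_{0,n}$ has been organized around its one-dimensional boundary strata, the \emph{$F$-curves}. A divisor is \emph{$F$-nef} if its degree on each of them is non-negative, and the $F$-conjecture predicted that $F$-nef divisors are nef. Gibney, Keel and Morrison \cite{GKM} proposed to deduce this, by induction on $n$, from the following statement. We name it as in \cite{Lar}; it is also called the strong $F$-conjecture.

\begin{conjecture}[Fulton's conjecture]\label{conj}
Every $F$-nef divisor on $\M_{0,n}$ is $\Q$-linearly equivalent to an effective sum of boundary divisors.
\end{conjecture}

This was proven for $n\le6$ by Faber and by Farkas and Gibney \cite{FG}, for $n=7$ by Larsen \cite{Lar}, and for $n=8$, by computer, by Fedorchuk and Mellit \cite{FM}. Pixton \cite{Pix} disproved it for $n\ge12$. Alexeev has now disproved the $F$-conjecture itself, for large $n$ in every characteristic \cite{Ale1,Ale2}.

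It remains to find out how much of the conjectured picture survives for large $n$. Larsen proved Conjecture \ref{conj} for all $n$ on the span of the pull-backs from $\M_{0,4}$. It is also known for $S_n$-invariant divisors (see \cite{KM,FG}), and Fontanari \cite{Fon} treats $S_{n-3}$-invariant ones. Our main result allows arbitrarily many kinds of marked points, provided that each kind is plentiful.

\begin{theorem}\label{main}
For every $\rho>0$ there is an $n_0(\rho)$ with the following property. Let $n\ge n_0(\rho)$, let $\{1,\dots,n\}=V_1\sqcup\dots\sqcup V_k$ with $|V_i|\ge\rho n$ for all $i$, and let $G=S_{V_1}\times\dots\times S_{V_k}$. Let $D$ be a $G$-invariant $F$-nef divisor class on $\M_{0,n}$.
\begin{enumerate}
\item $D$ is an effective sum of boundary divisors.
\item If $D\neq0$, then either $D$ is big, or it is pulled back by the product of forgetful maps $\M_{0,n}\to\M_{0,S}\times\M_{0,S^c}$ for some proper non-empty union $S$ of the $V_i$.
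\end{enumerate}
\end{theorem}

In particular, for each $k$, Fulton's conjecture is true on $\M_{0,kN}/(S_N)^k$ for all large $N$. The next corollary says that on these quotients the $F$-conjecture holds for every curve meeting the interior, and that fibrations factor through forgetful maps. For fibrations in genus at least two see \cite{GKM}, and for those of $\M_{0,n}$ itself see \cite{BM}.

\begin{corollary}\label{cor}
Let $n$ and $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $C\subseteq\M_{0,n}$ is an irreducible curve meeting $M_{0,n}$, then $\sum_{g\in G}gC$ is numerically equivalent to an effective sum of $F$-curves.
\item A non-constant $G$-invariant morphism from $\M_{0,n}$ onto a projective variety of smaller dimension factors through $\M_{0,S}\times\M_{0,S^c}$ for some proper non-empty union $S$ of the $V_i$.
\end{enumerate}
\end{corollary}

The known counterexamples limit the theorem on two sides. First, bounding $k$ is not enough. The pull-back of Pixton's divisor to $\M_{0,n}$ is invariant under a group $G$ with thirteen orbits, and it is not an effective sum of boundary divisors \cite{Pix}. Second, the divisors in the theorem need not be nef. Take an $F$-nef divisor $D_0$ on $\M_{0,k}$, and sum its pull-backs over all ways of keeping one point from each $V_i$. The sum is $G$-invariant and $F$-nef, and it restricts to a multiple of $D_0$ on the copy of $\M_{0,k}$ obtained by attaching a fixed tail for each $V_i$. Here $D_0$ may be one of Alexeev's divisors. So the counterexamples persist on the quotients, and Theorem \ref{main} says that they are confined to the boundary.

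This example also separates our argument from the closest earlier technique, the ascent lemma of \cite{FM}. That lemma lifts a boundary expression from a stratum on which interchangeable points have been merged. When $D_0$ is Pixton's divisor, the fully merged stratum has no such expression. We do not settle Conjecture \ref{conj} for $n=9,10,11$, and our $n_0(\rho)$, though effective, is very large.

The proof runs as follows. In Section \ref{sec:psi} we encode $D$ by a set function and prove a minimum principle for its multilinear extension, a device borrowed from game theory \cite{Owe}. For every $n$ and every $G$, this gives Fulton's conjecture up to cotangent classes with coefficients of relative size $1/|V_i|$ (Theorem \ref{thm:psi}). Section \ref{sec:large} removes the error. There we cut the orbits into blocks, of a size chosen by the pigeonhole principle, and use the restriction of $D$ to the corresponding stratum to write down a representative. The coefficients of this representative are bounded separately for small sets and for large sets, and the two bounds are then combined.

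We end this section by fixing notation. The ground field is algebraically closed, of any characteristic, and divisors and cycles have rational coefficients. Put $V=\{1,\dots,n\}$ with $n\geq4$. The boundary divisors $\D_I=\D_{I^c}$, $2\le|I|\le n-2$, span $N^1(\M_{0,n})_\Q$, the $F$-curves span the dual space, and numerical and linear equivalence agree \cite{Kee}. We write $D=\sum a_I\D_I$, summing over unordered pairs $\{I,I^c\}$, and set $a_I=0$ if $|I|\le1$ or $|I^c|\le 1$. The degree of $D$ on the $F$-curve of a partition $V=A\sqcup B\sqcup Z\sqcup W$ is
\begin{equation}\label{degree}
a_{A\cup B}+a_{A\cup Z}+a_{B\cup Z}-a_A-a_B-a_Z-a_{A\cup B\cup Z}.
\end{equation}
The class $\psi_p$ has degree $1$ on this curve if $\{p\}$ is a part, and degree $0$ otherwise \cite{KM,GKM}. The expression \eqref{degree} vanishes when one of the four parts is empty. Given $G$, we write $N_i=|V_i|$, and for $I\subseteq V$ we put
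\[
I_i=I\cap V_i,\qquad n_i=|I_i|,\qquad x_i=n_i/N_i .
\]

\section{Fulton's conjecture up to cotangent classes}\label{sec:psi}

Let $m$ be a function on the subsets of a finite set $\Omega$. For disjoint $A,B$ put
\[
b(A,B)=m(A\cup B)-m(A)-m(B).
\]
We call $m$ \emph{admissible} if $m(I)=0$ for $|I|\le2$, and
\begin{gather}
b(A,B\cup Z)\ge b(A,B)+b(A,Z)\quad\text{for disjoint }A,B,Z,\label{super}\\
m(I^c)=m(I)+m(\Omega)-e(I),\quad\text{where } e(I)=\textstyle\sum_{p\in I}e_p,\label{sym}
\end{gather}
for some numbers $e_p$. Breaking $A$ and $B$ into points shows that $b\ge0$. Hence $b$ is increasing in each argument, and $m$ is non-negative and increasing. We can rewrite \eqref{super} as
\begin{equation}\label{modular}
m(A\cup B\cup Z)-m(A\cup Z)-m(B\cup Z)+m(Z)\ge b(A,B)\ge0 .
\end{equation}
Put $\beta(S)=b(S,S^c)$. By \eqref{sym}, $\beta(S)=e(S)-2m(S)$. In particular $e_p=\beta(\{p\})\geq0$ and $e(\Omega)=2m(\Omega)$.

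The following description of boundary expressions by weights on pairs is a form of \cite[Lemma 2.3.3]{Fed}.

\begin{lemma}\label{dictionary}
If $D=\sum a_I\D_I$ is $F$-nef, then $m(I)=\sum_{\{p,q\}\subseteq I}a_{pq}-a_I$ is admissible on $V$, with $e_p=\sum_{q\ne p}a_{pq}$. Suppose that rational weights $w_{pq}=w_{qp}$ satisfy $\sum_{q\ne p}w_{pq}=e_p$ for all $p$, and put
\[
d(I)=\sum_{\{p,q\}\subseteq I}w_{pq}-m(I).
\]
Then $d(I)=d(I^c)$ and $D\equiv\sum d(I)\D_I$.
\end{lemma}

\begin{proof}
A sum over pairs contributes nothing to an expression of the form \eqref{degree}. So the difference of the two sides of \eqref{super} equals \eqref{degree}, and replacing $a_I$ by $d(I)$ does not change \eqref{degree}. For any weights with row sums $e_p$, the sum over pairs in $I^c$ exceeds the sum over pairs in $I$ by $\frac12e(V)-e(I)$. This gives \eqref{sym} and $d(I)=d(I^c)$. Finally, $d$ vanishes on sets with at most one element.
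\end{proof}

Geometrically, $e_p$ is the degree of $D$ on a fibre of the map forgetting $p$.

Now let $m$ be any admissible function. Partition a set $I$ into parts $P$ with one or two elements, and order the parts. Then $m(I)$ is the sum over $P$ of $b(P,\cdot)$ evaluated on the union of the earlier parts. The same holds with the later parts. Adding the two expressions and using \eqref{super}, we obtain
\begin{equation}\label{fibre}
2m(I)\le\sum_P\big(m(I)-m(I\setminus P)\big).
\end{equation}

For $x\in[0,1]^\Omega$, let $R_x$ be the random set containing each $p$ independently with probability $x_p$. Define
\[
\widetilde m(x)=\E\,m(R_x),\qquad \Gamma(x)=\tfrac12\sum_pe_px_p^2-\widetilde m(x).
\]
By \eqref{sym}, $\Gamma(1-x)=\Gamma(x)$. At the indicator vector of $S$, the value of $\Gamma$ is $\beta(S)/2$.

\begin{lemma}[Minimum principle]\label{minimum}
We have $\Gamma\ge0$. Moreover, if $0\le s<t\le1$, no coordinate of $x$ lies in $(s,t)$, and $S=\{p:x_p\le s\}$, then
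\begin{equation}\label{gap}
\Gamma(x)\ge\tfrac12(t-s)^2\beta(S).
\end{equation}
\end{lemma}

\begin{proof}
Averaging \eqref{fibre} for the partition of $R_x$ into points gives $x\cdot\nabla\widetilde m\ge2\widetilde m$, that is, $x\cdot\nabla\Gamma\le2\Gamma$. Also $\partial_p\Gamma=e_px_p-\E\,b(\{p\},R_x\setminus\{p\})$ is non-negative where $x_p=1$.

Let $f(\lambda)=\Gamma(\min(\lambda x,1))$, the minimum being taken in each coordinate. This function is continuous and piecewise polynomial, and the two inequalities give $\lambda f'\le2f$. Hence
\begin{equation}\label{dilate}
\Gamma(x)\ge\lambda^{-2}\,\Gamma(\min(\lambda x,1))\qquad(\lambda\ge1).
\end{equation}
Letting $\lambda\to\infty$ proves $\Gamma\ge0$. For \eqref{gap}, apply \eqref{dilate} with $\lambda=1/t$, replace the resulting point $z$ by $1-z$, and apply \eqref{dilate} with $\lambda=t/(t-s)$. We arrive at the indicator vector of $S$.
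\end{proof}

If $D$ is $G$-invariant, we choose $G$-invariant coefficients $a_I$. Then $m(I)$ is a function of $(n_1,\dots,n_k)$, and it is convex in each variable by \eqref{modular}. Let $x(I)\in[0,1]^V$ take the value $x_i$ on $V_i$. Jensen's inequality, applied to one variable at a time, gives $m(I)\le\widetilde m(x(I))$. Therefore
\begin{equation}\label{gamma}
\gamma(I):=\tfrac12\sum_ie(V_i)x_i^2-m(I)\ \ge\ \Gamma(x(I))\ \ge\ 0 .
\end{equation}
By \eqref{sym}, $\gamma(I)=\gamma(I^c)$.

\begin{theorem}\label{thm:psi}
For any $n$ and any $G=S_{V_1}\times\dots\times S_{V_k}$, if $D$ is $G$-invariant and $F$-nef, then
\[
D+\sum_i\sum_{p\in V_i}\frac{e_p}{2N_i}\,\psi_p\equiv\sum\gamma(I)\D_I
\]
is an effective sum of boundary divisors.
\end{theorem}

\begin{proof}
The difference $\gamma(I)-a_I$ is a quadratic polynomial in the indicator vector of $I$, without constant term, so it contributes nothing to \eqref{degree}. Hence $D\equiv\sum\gamma(I)\D_I-\sum_p\gamma(\{p\})\psi_p$. For $p\in V_i$ we have $\gamma(\{p\})=e_p/2N_i$.
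\end{proof}

To remove the cotangent classes we need a strict form of the minimum principle. The rest of this section proves one, for an arbitrary admissible $m$.

Let $\cP$ be a partition of $\Omega$. For $J\subseteq\cP$ define
\[
m_\cP(J)=m\Big(\bigcup_{P\in J}P\Big)-\sum_{P\in J}m(P)-\sum_{\{P,Q\}\subseteq J}b(P,Q).
\]
This corresponds to restricting $D$ to a boundary stratum. The subtracted terms satisfy \eqref{super} with equality, and they satisfy an identity of the form \eqref{sym}. So $m_\cP$ is admissible on the set $\cP$. We mark the associated objects by a subscript. If $S$ is a union of parts, then
\begin{equation}\label{coarsecut}
\beta_\cP(S)=\beta(S)-\sum_{P\subseteq S,\;Q\subseteq S^c}b(P,Q).
\end{equation}
For a single part this reads
\begin{equation}\label{coarsedeg}
e(P)=(e_\cP)_P+2m(P)+\sum_{Q\ne P}b(P,Q).
\end{equation}
Let $x\in[0,1]^\cP$, and let $Y\subseteq\Omega$ be the union of the parts in $R_x$. Substituting \eqref{coarsedeg} gives
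\begin{multline}\label{coarse}
\tfrac12\sum_Pe(P)x_P^2-\E\,m(Y)\\
=\Gamma_\cP(x)+\tfrac12\sum_{\{P,Q\}}b(P,Q)(x_P-x_Q)^2-\sum_Pm(P)x_P(1-x_P).
\end{multline}

\begin{lemma}\label{separate}
Let $0<t\leq1$. If $x$ vanishes on $S$ and is at least $t$ on $S^c$, then $t\,\E\,b(S,R_x)\le2\Gamma(x)$.
\end{lemma}

\begin{proof}
We may assume $S\neq\emptyset$. Apply \eqref{coarse} to the partition into $S$ and the points of $S^c$, giving $S$ probability $t$. The first two terms on the right are non-negative, and discarding them leaves $t\,\E\,b(S,R_x)\le\Gamma(x)+\frac12t^2\beta(S)$. Now use \eqref{gap} with $s=0$.
\end{proof}

\begin{lemma}\label{thin}
For $0<s<1$ there is a constant $c_s\in(0,1)$, independent of $m$, with the following property. If $J'$ is obtained from a non-empty set $J$ by keeping each point independently with probability $s$, then
\[
\E\,m(J')\le s^2(1-c_s/|J|)\,m(J).
\]
\end{lemma}

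\begin{proof}
We may assume $r=|J|\ge3$. Let $m_j$ be the average of $m$ over the $j$-element subsets of $J$. Averaging \eqref{fibre} over partitions into points, and over partitions into pairs, gives
\begin{equation}\label{recursion}
jm_{j-1}\le(j-2)m_j,\qquad jm_{j-2}\le(j-4)m_j\quad(j\text{ even}).
\end{equation}
So the numbers $\alpha_j=m_j/j(j-1)$ increase from $\alpha_2=0$, and $\alpha_{j-2}\le(1-2/r^2)\alpha_j$ for even $j\ge4$. Let $L$ be binomial with parameters $r-2$ and $1-s$. Then
\[
\E\,m(J')=s^2r(r-1)\,\E\,\alpha_{r-L},\qquad m(J)=r(r-1)\alpha_r .
\]
We always have $\alpha_{r-L}\le\alpha_r$, and also $\alpha_{r-L}\le(1-2/r^2)^{L/2-1}\alpha_r$. For large $r$, the event $L\ge(1-s)r/2$ has probability at least $\frac12$, and the lemma follows. For the finitely many remaining $r$, it suffices that $\alpha_{r-L}=0$ with probability at least $(1-s)^{r-2}$.
\end{proof}

\begin{proposition}[Strict minimum principle]\label{strict}
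Suppose that $x$ takes at most $k$ values and equals $\xi$ on a subset $Q$. Put $y=\min(\xi,1-\xi)$. Then
\[
\Gamma(x)\ge c\,\frac{e(Q)\,y^2}{1+y|\Omega|},
\]
where $c>0$ depends only on $k$.
\end{proposition}

\begin{proof}
By symmetry we may assume $0<\xi=y\le\frac12$. We first discard the large coordinates. Given a threshold $s$, write $x=x'+x''$, where $x'$ consists of the coordinates that are at most $s$, and let $S=\{p:x_p\le s\}$. Then
\begin{equation}\label{split}
\Gamma(x)=\Gamma(x')+\Gamma(x'')-\E\,b(R_{x'},R_{x''}).
\end{equation}
Some interval $(s,t)\subseteq(\frac12,\frac34)$ of length $1/(4k+4)$ contains no coordinate. The expectation in \eqref{split} is at most $\beta(S)$, so \eqref{gap} bounds $\Gamma(x')$ by a constant times $\Gamma(x)$. We may therefore assume $x\le\frac34$.

Next, some interval $(s,4s)$ with $y\le s\le4^ky$ contains no coordinate. Suppose that $x''\ne0$ for this threshold. There are $\lfloor1/s\rfloor\ge1/2s$ disjoint random subsets of $S$, each distributed as $R_{x'}$. By \eqref{super} and Lemma \ref{separate},
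\[
\E\,b(R_{x'},R_{x''})\le2s\,\E\,b(S,R_{x''})\le\Gamma(x'').
\]
Thus $\Gamma(x')\le\Gamma(x)$, and we may also assume $x\le4^ky$.

Put $\Sigma=\sum e_px_p^2\geq e(Q)y^2$, $z=\frac87x$ and $J=R_z$. By Lemma \ref{thin},
\[
\Gamma(x)\ge(\tfrac78)^2\big(\Gamma(z)+c_{7/8}\,\E\,[m(J)/|J|]\big),
\]
where the empty set contributes $0$. If $\widetilde m(z)\le\Sigma/4$, then $\Gamma(z)\ge\Sigma/4$ and we are done.

Suppose that $\widetilde m(z)>\Sigma/4$. Since $\Gamma\ge0$, both $\widetilde m(z)$ and $\widetilde m(\frac76z)$ are at most $\Sigma$. By \eqref{modular}, $\widetilde m$ is convex along rays from the origin, so $z\cdot\nabla\widetilde m(z)\le6\Sigma$. Hence
\[
\E\,[m(J)|J|]=\widetilde m(z)\sum_pz_p+\sum_pz_p(1-z_p)\,\partial_p\widetilde m(z)\le(4^{k+1}y|\Omega|+6)\,\Sigma .
\]
The Cauchy--Schwarz inequality $\E\,[m(J)/|J|]\cdot\E\,[m(J)|J|]\ge\widetilde m(z)^2$ completes the proof.
\end{proof}

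\section{Fulton's conjecture for large orbits}\label{sec:large}

From now on $D$ is $G$-invariant and $F$-nef, $m$ is its admissible function, and $N_i\ge\rho n$ for all $i$. Thus $k\le1/\rho$. The letters $c$ and $K$ denote positive constants that depend only on $\rho$ and may change from line to line.

Order each $V_i$. For a power of two $\lambda$ with $4\le\lambda\le\rho n/4$, cut $V_i$ into consecutive \emph{blocks} of size $\lambda$, followed by at most one smaller part. We write $m_\lambda,e_\lambda,\beta_\lambda,\Gamma_\lambda$ for the objects attached to the resulting partition of $V$. Define
\[
u_{ij}(\lambda)=\frac{b(X,X')}{\lambda^2},\qquad
\theta_i(\lambda)=\frac{e_\lambda(V_i)}{n^2},\qquad
\kappa_{ij}(\lambda)=\min_S\frac{\beta_\lambda(S)}{n^2}.
\]
Here $X\subseteq V_i$ and $X'\subseteq V_j$ are distinct blocks, and $i=j$ is allowed. In the last definition $i\ne j$, and $S$ runs over the unions of orbits that contain $V_i$ but not $V_j$. All these numbers are non-negative, and $\kappa_{ij}(\lambda)\le\theta_i(\lambda)$. The partitions are nested, so \eqref{super} and \eqref{coarsecut} show that $u_{ij}(\lambda)$ increases and $\kappa_{ij}(\lambda)$ decreases with $\lambda$.

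\begin{lemma}\label{estimates}
The following estimates hold.
\begin{enumerate}
\item[(a)] Let $I\subseteq V_i$ with $1\leq|I|=r\le\lambda$. Then $m(I)\le\frac12u_{ii}(\lambda)(r-1)^2$. If $r$ is even, then $m(I)\le\frac12u_{ii}(\lambda)r(r-2)$.
\item[(b)] Let $\tau$ be a power of two with $\lambda\le\tau\le\rho n/4$. Let $A\subseteq\{1,\dots,k\}$, and let $X_i\subseteq V_i$ have size $\tau$ for $i\in A$. Then
\[
m\Big(\bigcup_{i\in A}X_i\Big)-\sum_{i\in A}m(X_i)\le\tau^2\sum_{\{i,j\}\subseteq A}\big(u_{ij}(\lambda)+K\kappa_{ij}(\lambda)\big).
\]
In particular, $u_{ij}(\tau)\le u_{ij}(\lambda)+K\kappa_{ij}(\lambda)$ for $i\neq j$.
\item[(c)] Let $I\neq\emptyset$, and let $2I$ denote a set with $2n_i$ points in each $V_i$. Then $4m(I)\le(1-c/|I|)\,m(2I)$.
\item[(d)] $u_{ij}(\lambda)\le K\lambda\big(u_{ii}(\lambda)+u_{jj}(\lambda)+\theta_i(\lambda)\big)$ for $i\ne j$ and $\lambda\le\rho n/8$.
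\item[(e)] $\big|e(V_i)-n^2\theta_i(\lambda)-\sum_{j=1}^ku_{ij}(\lambda)N_iN_j\big|\le K\lambda n\sum_{j=1}^ku_{ij}(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m_r$ be the value of $m$ on $r$-element subsets of $V_i$. By \eqref{recursion}, $m_r/r(r-2)$ increases over even $r\ge4$. If $\alpha$ is its value at $r=\lambda$, then $\lambda^2u_{ii}(\lambda)=m_{2\lambda}-2m_\lambda\ge2\alpha\lambda^2$. This proves the even case. The odd case follows by convexity.

(b) We may take each $X_i$ to be a union of blocks. Write $X_A=\bigcup_{i\in A}X_i$. We must show that
\[
m_\lambda(X_A)-\sum_{i\in A} m_\lambda(X_i)\le K\tau^2\sum_{\{i,j\}\subseteq A}\kappa_{ij}(\lambda).
\]
Choose distinct $i,j\in A$ and a set $S$ attaining $\kappa_{ij}(\lambda)$. Each orbit contains at least $\rho n/2\tau$ disjoint unions of blocks of total size $\tau$. By \eqref{super} for $m_\lambda$,
\[
b_\lambda(X_A\cap S,X_A\setminus S)\le(2\tau/\rho n)^2\beta_\lambda(S)=4\rho^{-2}\tau^2\kappa_{ij}(\lambda).
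\]
Now apply induction on $|A|$ to the two sides of $S$.

(c) Combine Jensen's inequality with Lemma \ref{thin} for $J=2I$ and $s=\frac12$.

(d) Let $I=X_i\cup X_j$ be a union of two blocks. Then $m(2I)\ge4\lambda^2u_{ij}(\lambda)$, so (c) gives $m(2I)-4m(I)\ge c\lambda u_{ij}(\lambda)$. On the other hand,
\[
m(2I)-4m(I)\le\lambda^2\big(u_{ii}(\lambda)+u_{jj}(\lambda)+4u_{ij}(2\lambda)-4u_{ij}(\lambda)\big).
\]
Conclude by (b) and $\kappa_{ij}\le\theta_i$.

(e) Sum \eqref{coarsedeg} over the parts in $V_i$. A term $b(P,Q)$ with $Q\subseteq V_j$ lies between $0$ and $\lambda^2u_{ij}(\lambda)$, and it equals the latter when both parts are blocks. By (a), $0\le2m(P)\le\lambda^2u_{ii}(\lambda)$.
\end{proof}

We now choose the representative. Fix a small $\varepsilon>0$ and then a large power of two $\mu_0$, both depending only on $\rho$. The constants $c$ and $K$ below depend on neither. Put
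\[
\mu_{h+1}=\mu_h^{12k+12},\qquad H=\lceil k^2/\varepsilon\rceil,\qquad T=\mu_H,
\]
and assume $n\ge T^2$. This defines $n_0(\rho)$.

For each pair $i<j$, fewer than $1/\varepsilon$ of the increments $u_{ij}(\mu_{h+1})-u_{ij}(\mu_h)$ with $h<H$ exceed $\varepsilon u_{ij}(T)$. So there is an $h<H$ such that $\mu=\mu_h$ and $\nu=\mu_{h+1}$ satisfy
\begin{equation}\label{stable}
u_{ij}(\nu)-u_{ij}(\mu)\le\varepsilon u_{ij}(T)\le\varepsilon\big(u_{ij}(\nu)+K\kappa_{ij}(\nu)\big)\qquad(i\ne j).
\end{equation}
Put $\Lambda=\mu^{3k+3}$, so that $\nu=\Lambda^4$ and $n\ge\nu^2$, and put $\eta=1/(2k^4)$. To a pair of points in distinct orbits $V_i,V_j$ we give the weight
\begin{equation}\label{weights}
w_{ij}=(1-\mu^{-2})\,u_{ij}(\mu)+\eta\,\kappa_{ij}(\nu)\ \ge0 .
\end{equation}
The weight $w_{ii}$ of a pair inside $V_i$ is determined by the row sums:
\begin{equation}\label{rows}
w_{ii}N_i(N_i-1)+\sum_{j\ne i}w_{ij}N_iN_j=e(V_i).
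\end{equation}
By Lemma \ref{dictionary}, $D\equiv\sum d(I)\D_I$ with
\[
d(I)=\sum_iw_{ii}\binom{n_i}2+\sum_{i<j}w_{ij}n_in_j-m(I).
\]
We prove $d\ge0$ in three steps.

\begin{proposition}[Large sets]\label{large}
If every $n_i$ equals $0$, equals $N_i$, or lies in $[\mu^3,N_i-\mu^3]$, then $d(I)\ge\gamma(I)/4\mu^2$.
\end{proposition}

\begin{proof}
In this proof $u_{ij}=u_{ij}(\mu)$ and $\theta_i=\theta_i(\mu)$. We use the partition with blocks of size $\mu$, and $\Gamma_\mu$ is evaluated at the vector that equals $x_i$ on the parts in $V_i$. Put
\[
v_i=N_ix_i(1-x_i),\qquad q_{ij}=N_iN_j(x_i-x_j)^2 .
\]
Each $v_i$ is zero or at least $\mu^3/2$. From \eqref{rows},
\begin{equation}\label{difference}
\gamma(I)-d(I)=\tfrac12\sum_{i<j}w_{ij}q_{ij}+\tfrac12\sum_iw_{ii}v_i .
\end{equation}

We first bound $\gamma(I)$ from below. Let $Y$ be the random union of parts in \eqref{coarse}, and let $Y_i=|Y\cap V_i|$. These variables are independent, with mean $n_i$ and variance $x_i(1-x_i)\sum_{P\subseteq V_i}|P|^2$.

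Condition on whether the smaller part of $V_i$, if there is one, lies in $Y$. Then $Y_i$ takes values in an arithmetic progression with difference $\mu$. Round its conditional mean randomly to one of the two neighbouring terms of the progression, preserving the mean, and call the result $Y_i'$. It has mean $n_i$ and variance at most $\mu^2/2$, and it is constant if $v_i=0$.

The function $m(z_1,\dots,z_k)$ is convex in each variable. By \eqref{modular} applied to two blocks, $m(z)-\frac12\sum u_{ii}z_i^2$ is convex in each variable along progressions with difference $\mu$. Two applications of Jensen's inequality give
\[
m(I)\le\E\,m(Y_1',\dots,Y_k')\le\E\,m(Y)-\tfrac12\sum_iu_{ii}\big(\operatorname{Var}Y_i-\operatorname{Var}Y_i'\big).
\]
Insert this into \eqref{coarse}. By Lemma \ref{estimates}(a), the quantity $\frac12u_{ii}|P|^2-m(P)$ is at least $\mu u_{ii}$ for a block $P\subseteq V_i$, and it is non-negative for the smaller part. So if $v_i\ne0$, the terms involving only $V_i$ contribute at least $u_{ii}(v_i-\mu^2/2)\ge0.9\,u_{ii}v_i$. For $i\neq j$, the sum of $b(P,Q)$ over $P\subseteq V_i$ and $Q\subseteq V_j$ is at least $u_{ij}(N_i-\mu)(N_j-\mu)$. Therefore
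\begin{equation}\label{lower}
\gamma(I)\ge\Gamma_\mu+\tfrac12\big(1-\tfrac12\mu^{-2}\big)\sum_{i<j}u_{ij}q_{ij}+0.9\sum_iu_{ii}v_i .
\end{equation}

We next bound \eqref{difference} from above. If $x_i\neq x_j$, then between them lies an open interval of length at least $|x_i-x_j|/k$ containing no $x_l$. By \eqref{gap}, $\kappa_{ij}(\mu)q_{ij}\le2k^2\Gamma_\mu$. Since $\kappa_{ij}(\nu)\le\kappa_{ij}(\mu)$,
\begin{equation}\label{cross}
\tfrac12\sum_{i<j}w_{ij}q_{ij}\le\tfrac14\Gamma_\mu+\tfrac12(1-\mu^{-2})\sum_{i<j}u_{ij}q_{ij}.
\end{equation}
For the diagonal weights, \eqref{rows} and Lemma \ref{estimates}(e) give
\[
w_{ii}\le1.1\,u_{ii}+K\theta_i+K\mu^{-2}\sum_{j\ne i}u_{ij}.
\]
Put $y_i=\min(x_i,1-x_i)$. The partition has at most $2n/\mu$ parts, and $y_i\geq\mu/n$ whenever $v_i\neq0$. So Proposition \ref{strict}, applied to $m_\mu$, gives
\[
\theta_iv_i\le K\Gamma_\mu/\mu .
\]
If $y_j\ge y_i/2$, then $v_i\le Kv_j$. Otherwise $|x_i-x_j|\ge y_i/2$, and $v_i\le K\mu^{-3}q_{ij}$. Using Lemma \ref{estimates}(d) in the first case, we get in both cases
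\[
u_{ij}v_i\le K\mu\,(u_{ii}v_i+u_{jj}v_j+\theta_iv_i)+K\mu^{-3}u_{ij}q_{ij}.
\]
As $\mu\ge\mu_0$ is large, the last three displays imply
\[
\tfrac12\sum_iw_{ii}v_i\le\tfrac14\Gamma_\mu+\tfrac18\mu^{-2}\sum_{i<j}u_{ij}q_{ij}+0.6\sum_iu_{ii}v_i .
\]
Adding \eqref{cross}, we find
\[
\gamma(I)-d(I)\le\tfrac12\Gamma_\mu+\tfrac12\big(1-\tfrac34\mu^{-2}\big)\sum_{i<j}u_{ij}q_{ij}+0.6\sum_iu_{ii}v_i .
\]
Term by term, the right side is at most $1-\frac14\mu^{-2}$ times the right side of \eqref{lower}.
\end{proof}

\begin{proposition}[Small sets]\label{small}
If $n_i\le\Lambda$ for all $i$, then $d(I)\ge0$. The inequality is strict if $n_i\ge2$ for some $i$ with $e(V_i)>0$.
\end{proposition}

\begin{proof}
In this proof $u_{ij},\kappa_{ij},\theta_i$ are taken at scale $\nu$, and $\sum'$ runs over the pairs $i<j$ with $n_i,n_j\ge1$. Put
\[
\sigma_i=u_{ii}\binom{n_i}2-m(I_i),\qquad r(I)=m(I)-\sum_im(I_i),
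\]
and
\[
\sigma=\sum_i\sigma_i+\sum_{i<j}u_{ij}n_in_j-r(I).
\]
By Lemma \ref{estimates}(a), $\sigma_i\ge\frac12u_{ii}(n_i-1)_+$. We claim that
\begin{equation}\label{slack}
\sigma\ge\tfrac14\sum_iu_{ii}(n_i-1)_++c\sum\nolimits'u_{ij}\min(n_i,n_j)-\frac K\Lambda\sum\nolimits'(u_{ij}+\kappa_{ij}).
\end{equation}
This is clear for $k=1$, so let $k\ge2$.

Let $X_i\subseteq V_i$ be a block. Put $\pi_i=1/\lfloor\nu/n_i\rfloor$ if $n_i\ge1$, and $\pi_i=0$ otherwise. For $Z$ disjoint from $V_i$, \eqref{super} and $G$-invariance give $b(I_i,Z)\le\pi_i\,b(X_i,Z)$. Equivalently,
\[
r(I_i\cup Z)\le(1-\pi_i)\,r(Z)+\pi_i\,r(X_i\cup Z).
\]
So the expectation of $r$ does not decrease when $I_i$ is replaced by $X_i$ with probability $\pi_i$, and by $\emptyset$ otherwise.

Fix a pair $l<l'$, and make these replacements independently for all indices, leaving $l$ and $l'$ to the end. With probability at least $\frac12$ all the other sets have become empty. In that event the last two replacements increase the expectation by
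\[
\varphi=\pi_l\pi_{l'}\nu^2u_{ll'}-b(I_l,I_{l'})\ge0 .
\]
Let $A$ be the random set of indices for which $X_i$ is chosen. The final value of $r$ is $\nu^2\sum_{\{i,j\}\subseteq A}u_{ij}$ if $|A|\le2$. By Lemma \ref{estimates}(b), it exceeds this sum by at most $K\nu^2\sum'\kappa_{ij}$ in general. The event $|A|\ge3$ has probability at most $K(\Lambda/\nu)^3$, and $0\le\pi_i\pi_j\nu^2-n_in_j\le K\Lambda^3/\nu$. Since $\nu=\Lambda^4$, we obtain
\begin{equation}\label{onepair}
\sigma\ge\sum_i\sigma_i+\tfrac12\varphi-\frac K\Lambda\sum\nolimits'(u_{ij}+\kappa_{ij}).
\end{equation}

Suppose that $n_l,n_{l'}\ge1$, and apply Lemma \ref{estimates}(c) to $I_l\cup I_{l'}$. By the even case of Lemma \ref{estimates}(a), $m(2I_l)-4m(I_l)\le4\sigma_l$, and likewise for $l'$. Packing copies of $2I_l$ and $2I_{l'}$ into blocks gives $b(2I_l,2I_{l'})\le4(n_ln_{l'}+K/\Lambda)u_{ll'}$. Hence
\[
b(I_l,I_{l'})\le\sigma_l+\sigma_{l'}+\Big(1-\frac c{n_l+n_{l'}}\Big)\Big(n_ln_{l'}+\frac K\Lambda\Big)u_{ll'} .
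\]
It follows that $\sigma_l+\sigma_{l'}+\varphi\ge c\,u_{ll'}\min(n_l,n_{l'})$. This also holds trivially when the minimum is zero. Substituting in \eqref{onepair} and averaging over the pairs $l<l'$ proves \eqref{slack}.

We now compare $d(I)$ with $\sigma$. For $i\neq j$ write $w_{ij}=u_{ij}-t_{ij}+\eta\kappa_{ij}$. By \eqref{stable} and \eqref{weights},
\begin{equation}\label{tbound}
\mu^{-2}u_{ij}\le t_{ij}\le(\varepsilon+\mu^{-2})u_{ij}+K\varepsilon\kappa_{ij}.
\end{equation}
From \eqref{rows}, Lemma \ref{estimates}(e) and $\kappa_{ij}\le\theta_i$,
\[
w_{ii}\ge u_{ii}+\tfrac12\theta_i+\sum_{j\ne i}\frac{t_{ij}N_j}{N_i-1}-\frac K\nu\sum_{j=1}^ku_{ij}.
\]
Therefore
\begin{equation}\label{final}
d(I)\ge\sigma+\sum_{i<j}\big(t_{ij}L_{ij}+\eta\kappa_{ij}n_in_j\big)+\sum_i\binom{n_i}2\Big(\tfrac12\theta_i-\frac K\nu\sum_{j=1}^ku_{ij}\Big),
\end{equation}
where
\[
L_{ij}=\frac{N_j}{N_i-1}\binom{n_i}2+\frac{N_i}{N_j-1}\binom{n_j}2-n_in_j .
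\]
If $n_i,n_j\ge1$, the inequality of arithmetic and geometric means gives $L_{ij}\ge-(n_i+n_j)$. If one of $n_i,n_j$ exceeds $4/\rho$ times the other, then $L_{ij}\ge0$. Thus $L_{ij}\ge-K\min(n_i,n_j)$ in all cases. Substitute \eqref{slack} into \eqref{final} and collect terms as follows.

\textbf{Pairs with $n_i,n_j\ge1$.} By \eqref{tbound}, such a pair contributes at least
\[
\min(n_i,n_j)\Big(c\,u_{ij}+\eta\kappa_{ij}-K\big(\varepsilon+\mu^{-2}+\Lambda^{-1}\big)(u_{ij}+\kappa_{ij})\Big).
\]
This is at least $\frac c2u_{ij}$, because $\varepsilon$ is small and $\mu_0$ is large.

\textbf{Pairs with $n_j=0$.} The contribution is at least $(\rho\mu^{-2}-K/\nu)\binom{n_i}2u_{ij}$, and the first factor is positive.

\textbf{Single indices.} The contribution is at least $\frac18u_{ii}(n_i-1)_++\frac12\theta_i\binom{n_i}2$.

All contributions are non-negative. If $e(V_i)>0$, then by Lemma \ref{estimates}(e) one of $\theta_i,u_{i1},\dots,u_{ik}$ is positive. If also $n_i\ge2$, the corresponding contribution is positive.
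\end{proof}

\begin{lemma}\label{glue}
Let $S$ be a union of orbits and let $0<s,t\le1$. Suppose that $A\subseteq S$ contains at most a fraction $s$ of each orbit in $S$, and that $B\subseteq S^c$ contains at least a fraction $t$ of each orbit in $S^c$. Then $b(A,B)\le4(s/t)\,\gamma(B)$.
\end{lemma}

\begin{proof}
The set $S$ contains $\lfloor1/s\rfloor$ disjoint translates of $A$ under $G$, so $b(A,B)\le2s\,b(S,B)$. Let $x=x(B)$. The function
\[
m(B)+t\,b(S,B)=(1-t)m(B)+t\,m(B\cup S)-t\,m(S)
\]
is convex in each of the orbit counts of $B$. By Jensen's inequality, Lemma \ref{separate} and \eqref{gamma},
\[
t\,b(S,B)\le2\Gamma(x)+\widetilde m(x)-m(B)=\Gamma(x)+\gamma(B)\le2\gamma(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $I\subseteq V$ be arbitrary. One of the $k+1$ intervals
\[
(s,t)=(\mu^{3a}/n,\ \mu^{3a+3}/n),\qquad 1\le a\le k+1,
\]
contains none of the numbers $\min(x_i,1-x_i)$. Note that $t<\frac12$. Let $S_0$ be the union of the orbits with $x_i\le s$, and let $S_1$ be the union of those with $x_i\ge1-s$. Put
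\[
A_0=I\cap S_0,\qquad A_1=S_1\setminus I,\qquad B=(I\setminus S_0)\cup S_1 .
\]
Proposition \ref{small} applies to $A_0$ and $A_1$, since $sn\le\Lambda$. Proposition \ref{large} applies to $B$, since $t\rho n\ge\mu^3$.

The weights between distinct orbits are non-negative. So whenever no orbit meets both $A$ and $A'$, we have $d(A\cup A')\ge d(A)+d(A')-b(A,A')$. Apply this to $I=A_0\cup(B\setminus A_1)$, and then to $(B\setminus A_1)^c=A_1\cup B^c$. Since $d$ is invariant under complements and $b$ is increasing,
\[
d(I)\ge d(A_0)+d(A_1)+d(B)-b(A_0,B)-b(A_1,B^c).
\]
By Lemma \ref{glue}, each of the two subtracted terms is at most $4\mu^{-3}\gamma(B)$. Hence
\begin{equation}\label{end}
d(I)\ge d(A_0)+d(A_1)+\Big(\frac1{4\mu^2}-\frac8{\mu^3}\Big)\gamma(B)\ge0 .
\end{equation}

(2) Suppose first that $\beta(S)=0$ for some proper non-empty union of orbits $S$. Then $m(I)=m(I\cap S)+m(I\setminus S)$ for all $I$. So the restrictions of $m$ to $S$ and to $S^c$ are admissible, with the same numbers $e_p$. On each of these two sets choose weights with row sums $e_p$. The formula of Lemma \ref{dictionary} then defines classes on $\M_{0,S}$ and $\M_{0,S^c}$. By \eqref{degree}, the sum of their pull-backs has the same degree as $D$ on every $F$-curve, so it equals $D$.

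Suppose now that there is no such $S$ and that $D\ne0$. Then $e(V_i)>0$ for all $i$. For $k\ge2$ this follows from $e(V_i)\ge\beta(V_i)$. For $k=1$ it holds because $e(V)=0$ would force $m=0$.

Let $d(I)=0$. By \eqref{end}, $d(A_0)=d(A_1)=\gamma(B)=0$. By \eqref{gamma} and Proposition \ref{strict}, $B$ is a union of orbits. Since $\beta(B)=2\gamma(B)=0$, it is $\emptyset$ or $V$. So $I=A_0$ or $I^c=A_1$, and by Proposition \ref{small} this set meets each orbit at most once.

Increase every $w_{ij}$ with $i\ne j$ by a small positive rational number, and recompute the $w_{ii}$ from \eqref{rows}. The boundary coefficients that vanished become positive, and the others stay positive. The boundary divisors span $N^1(\M_{0,n})_\Q$, so $D$ lies in the interior of the effective cone and is big.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $D$ be any $F$-nef divisor. Theorem \ref{main} applies to $\sum_g g^*D$, and $C$ is not contained in the boundary. Hence $D\cdot\sum_g gC=(\sum_g g^*D)\cdot C\ge0$. The cone spanned by the $F$-curves is rational polyhedral, so it contains $\sum_g gC$ by duality.

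(2) The pull-back $D$ of an ample class is nef, $G$-invariant, non-zero and not big. By Theorem \ref{main} it is pulled back by some $\pi:\M_{0,n}\to\M_{0,S}\times\M_{0,S^c}$. So the morphism contracts every curve in a fibre of $\pi$. The map $\pi$ is surjective with smooth target, and its geometric generic fibre is birational to $\mathrm{PGL}_2$. Thus $\pi_*\mathcal O=\mathcal O$, and the morphism factors through $\pi$ by the rigidity lemma.
\end{proof}

\end{document}
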